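\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Mean field equations on tori]{Sharp non-existence and the number of solutions for a mean field equation on flat tori at critical parameters $8n\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation $\Delta u+e^u=8n\pi\delta_0$ is known to have no solution on a rectangular torus, and at most $n$ even solutions on any flat torus. A torus is rectangular exactly when the triangle formed by the finite critical values of its Weierstrass function has an angle $\pi$. For every $n\ge2$ we prove that there is no solution once this triangle has an angle at least $\pi-\frac{\pi}{2n}$, and that this constant is optimal. We also prove that the largest number of even solutions over all flat tori is $\frac n2+O(1)$.
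\end{abstract}
\maketitle

\section{Introduction}

For $\tau$ in the upper half plane $\mathbb H$, put $E_\tau=\mathbb C/(\mathbb Z+\mathbb Z\tau)$. The solutions of the mean field equation
\begin{equation}\label{mfe0}
\Delta u+e^u=\rho\,\delta_0\quad\text{on }E_\tau,\qquad\rho>0,
\end{equation}
correspond to the metrics $\frac12e^u|dz|^2$ of curvature $1$ with a single conic point. If $\rho\notin8\pi\mathbb N$, the Leray--Schauder degree is not zero \cite{Deg}, so every torus carries a solution. At the critical parameters,
\begin{equation}\label{mfe}
\Delta u+e^u=8n\pi\delta_0\quad\text{on }E_\tau,\qquad n\ge1,
\end{equation}
existence depends on $\tau$. Solutions of \eqref{mfe} come in one-parameter families, and each family contains exactly one even solution \cite{CLW}. We write $N_n(\tau)$ for the number of even solutions.

For $n=1$, Lin and Wang \cite{LW} showed that $N_1\le1$ and that $N_1=0$ on rectangular tori. The tori with $N_1=1$ were determined in \cite{BE,CKLW}. Non-existence on rectangular tori was conjectured for all $n$ in \cite{LW2}. It was proved for $n=2$ by Chen, Kuo and Lin \cite{CKL}, and for all $n$ by Chen and Lin \cite{CL20}. The non-degeneracy theorem of \cite{CL21} extends it to an unspecified neighbourhood of the rectangular tori. Chen and Zhang \cite{CZ} have since counted the solutions of \eqref{mfe0} on rectangular tori for every $\rho$.

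Our first theorem says how far from rectangular a torus must be in order to carry a solution. Let $T=T(\tau)$ be the closed triangle whose vertices $e_1,e_2,e_3$ are the values of $\wp$ at the half periods, and let $A(\tau)\in[\frac\pi3,\pi]$ be its largest angle. This is a conformal invariant of $E_\tau$. It equals $\pi$ precisely for rectangular tori, and $\frac\pi3$ for the hexagonal torus.

\begin{theorem}\label{thm1}
Let $n\ge2$. If
\[
A(\tau)\ge\pi-\frac{\pi}{2n},
\]
then \eqref{mfe} has no solution. The constant is optimal: there are tori carrying a solution for which $A(\tau)$ is arbitrarily close to $\pi-\frac\pi{2n}$.
\end{theorem}

At the parameter $16\pi$, for instance, the hypothesis $A(\tau)=\pi$ of \cite{CKL} is weakened to $A(\tau)\ge\frac{3\pi}4$. In general the theorem covers all $\tau$ with $|\tau|\ge1$ and $|\re\tau|\le\frac1{3n}$; see Remark \ref{strip}.

On an arbitrary torus, $N_n(\tau)$ is finite by a theorem of Eremenko \cite{E}. Recently Chen and Lin \cite{CL26} proved that $N_n(\tau)\le n$, with equality for some $\tau$ when $n=2,3$. They left the following open.

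\medskip
\noindent\textbf{Question.} \cite{CL26} \emph{Is the bound $N_n(\tau)\le n$ optimal for $n\ge4$?}
\medskip

For large $n$ it is too large by a factor of two.

\begin{theorem}\label{thm2}
There is an absolute constant $C$ such that, for all $n\ge1$ and $\tau\in\mathbb H$,
\[
N_n(\tau)\le\frac n2+C,\qquad\text{while}\qquad N_n(e^{\pi i/3})\ge\frac n2-C .
\]
\end{theorem}

We do not compute $C$. Thus the exact maximum of $N_n$, and the Question for small $n\ge4$, remain open.

Both proofs start from the degree argument of \cite{CL26}. In the form given in Section 2, it expresses $N_n(\tau)$ through the orientations of the periods of the $2n+1$ Lam\'e functions. The main new point is that these periods do not vanish over a whole fundamental triangle of $\tau$'s. Their arguments are therefore harmonic in $\tau$, and in Section 3 the maximum principle yields Theorem \ref{thm1}. In Section 4 we prove Theorem \ref{thm2} by showing that Lam\'e functions occur in close pairs, and that two successive pairs cannot both produce a solution, apart from controlled exceptions.

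\section{Equation (\ref{mfe}) as a monodromy problem}

Every torus is similar to some $E_\tau$ with $\tau$ in
\[
F=\{\tau\in\mathbb H:\ 0\le\re\tau\le1,\ |\tau-\tfrac12|\ge\tfrac12\}.
\]
We put $\omega_1=1$, $\omega_2=\tau-1$, $\omega_3=-\tau$ and $e_j=\wp(\omega_j/2)$. The letters $(j,k,l)$ denote a cyclic permutation of $(1,2,3)$, so that $\arg(\omega_l/\omega_k)\in[\frac\pi2,\pi)$.

The modular function $\lambda(\tau)=(e_2-e_3)/(e_1-e_3)$ maps $F$ homeomorphically onto $(\mathbb H\cup\mathbb R)\setminus\{0,1\}$. Hence $e_1,e_2,e_3$ run counterclockwise around $T$. The angle $A_j$ of $T$ at $e_j$ is harmonic in $\tau$. It equals $\pi$ on the side $S_j=\{\omega_k\perp\omega_l\}$ of $F$, and $0$ on the other two sides. We shall freely rescale the lattice, permute the indices cyclically, or reflect the lattice and exchange two indices.

We recall four facts about the Lam\'e equation
\begin{equation}\label{lame}
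y''=\big(n(n+1)\wp(z)+B\big)y .
\end{equation}
For the first two see \cite[Ch.~23]{WW}, \cite{CLW} and \cite[\S2]{CL26}.

\smallskip
(L1) There are meromorphic solutions $\varphi=z^{-n}(1+\cdots)$ and $\psi=z^{n+1}(1+\cdots)$, with even series in the brackets. There is a polynomial $\ell(B)$ of degree $2n+1$ such that, if $\kappa^2=\ell(B)$, the solutions $y_\pm=\varphi\pm\kappa\psi$ satisfy $y_\pm(z+\omega)=\mu_\omega^{\pm1}y_\pm(z)$ for all periods $\omega$. The product $y_+y_-$ is a polynomial in $\wp$, $B$ and the $e_j$. It has degree $n$ in $B$, with constant leading coefficient.

(L2) By a \emph{root} we always mean a zero of $\ell$. At a root, $\mu$ is a character with values $\pm1$. Counted with multiplicity, each of the three non-trivial characters occurs for $\lceil n/2\rceil$ roots. On a rectangular torus the roots are simple.

(L3) The roots are the eigenvalues of $-\sum e_jJ_j^2$, where $J_1,J_2,J_3$ are the Hermitian spin-$n$ matrices \cite{GV}. As $J_j^2\ge0$ and $\sum J_j^2=n(n+1)$, all roots lie in $-n(n+1)T$.

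(L4) $N_n(\tau)$ is the number of \emph{unitary} values of $B$, that is, those with $\ell(B)\ne0$ and $|\mu_\omega|=1$ for all $\omega$ \cite{CLW}.
\smallskip

Write $\mu_\omega^{\pm1}=c_\omega\pm\kappa s_\omega$. Then $\psi(z+\omega)=s_\omega\varphi(z)+c_\omega\psi(z)$, so $c_\omega$ and $s_\omega$ are holomorphic in $(\tau,B)$. Evaluating the Wronskian of $\psi(z+\omega)$ and $\psi(z)$ at $-\omega/2$ gives
\begin{equation}\label{sform}
s_\omega=\frac{2(-1)^n}{2n+1}\,(\psi\psi')(\omega/2).
\end{equation}
We abbreviate the subscript $\omega_j$ to $j$. From $\mu_1\mu_2\mu_3=1$ we obtain
\begin{equation}\label{trig}
c_j^2=1+\ell s_j^2,\qquad -s_j=s_kc_l+s_lc_k,\qquad s_j^2=s_k^2+s_l^2+2c_js_ks_l .
\end{equation}
If $s_1s_2s_3\neq0$, these identities have two consequences.

\smallskip
(R) $B$ is a root if and only if $s_1=\pm s_2\pm s_3$.

(U) If the ratios of the $s_j$ are real and the $|s_j|$ satisfy the strict triangle inequalities, then all $c_j\in(-1,1)$, so $B$ is unitary.

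\begin{lemma}\label{nonzero}
Let $\tau\in F$ and $B=-n(n+1)b$ with $b\in T$. Then $s_j\ne0$ for each $j$. If $A_j=0$, then
\[
\hat s_j:=\omega_j^{-2n-1}(\psi\psi')(\omega_j/2)>0 .
\]
In particular $s_l/s_k$ is purely imaginary when $\tau\in S_j$.
\end{lemma}

\begin{proof}
Let $v$ be the unit vector along the interior bisector of $T$ at $e_j$, and let $\mathcal R_j$ be the ray $\{e_j-vx:x\ge0\}$. It lifts under $\wp$ to an arc from $\omega_j/2$ to $0$. This is clear for the hexagonal torus, and it persists by continuity because the ray never meets $e_k$ or $e_l$.

Put $a_k=(e_k-e_j)/v$, $a_l=(e_l-e_j)/v$, $a=(b-e_j)/v$ and $S=\sqrt{x(x+a_k)(x+a_l)}$. Along the ray, \eqref{lame} reads
\[
4(S\psi_x)_x=n(n+1)\frac{x+a}{S}\,\psi .
\]
For $x>0$ the arguments of $x+a_k$ and $x+a_l$ lie in $(-\frac\pi2,0]$ and $[0,\frac\pi2)$, and the argument of $x+a$ lies between them. Hence both $S$ and $(x+a)/S$ have positive real part.

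Suppose $s_j=0$. By \eqref{sform}, $\psi$ or $\psi'$ vanishes at $\omega_j/2$. Then $S\psi_x\bar\psi$ tends to $0$ at both ends of the ray, and
\[
\int_0^\infty\Big(4S|\psi_x|^2+n(n+1)\frac{x+a}S|\psi|^2\Big)dx=0 .
\]
Taking real parts gives a contradiction.

If $A_j=0$, rescale so that $\omega_j=1$. Then $\wp\ge e_j\ge b$ on $(0,\frac12]$, so $\psi$ and $\psi'$ are positive there.
\end{proof}

Let $X_j=\int_z^{z+\omega_j}y_+y_-\,dz$. The Wronskian $y_+'y_--y_+y_-'$ equals $2(2n+1)\kappa$, so the usual first-order perturbation formula is
\begin{equation}\label{dmu}
d\log\mu_j=\frac{X_j\,dB}{2(2n+1)\kappa}.
\end{equation}
At a root we put $P_j=c_js_j$. These numbers are non-zero and add up to zero. At a simple root $d\log\mu_j=P_j\,d\kappa$, so the $P_j$ are proportional to the $X_j$. We call a root \emph{negative} if
\[
q:=P_3/P_2=c_1s_3/s_2
\]
has negative imaginary part. This notion is invariant under the symmetries listed above.

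Call $\tau$ \emph{generic} if all roots are simple and $q$ is non-real at each of them. Generic $\tau$ are dense. Indeed, multiple roots occur for finitely many $\tau\in F$, and every branch of $q$ continues analytically to $S_1$, where it is non-real.

The next lemma is a version of the two main steps of \cite{CL26}. We include the proof for completeness.

\begin{lemma}\label{count}
$N_n$ is lower semicontinuous. For generic $\tau$,
\[
N_n(\tau)=n-\#\{\text{negative roots}\}.
\]
\end{lemma}

\begin{proof}
Let $B$ be unitary. The function $U=|y_+|^2-|y_-|^2=4\re(\kappa\psi\bar\varphi)$ is bounded and doubly periodic, and
\[
U^2=|y_+^2|^2+|y_-^2|^2-2|y_+y_-|^2 .
\]
By parity, $y_\pm^2$ and $y_+y_-$ have no residues, so they have meromorphic primitives. We have $\mu^2\not\equiv1$, since otherwise $\psi^2$ would be elliptic without poles. Hence the primitives of $y_\pm^2$ can be chosen with multipliers $\mu^{\pm2}$.

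Apply $\iint|Y'|^2=\frac1{2i}\oint\bar Y\,dY$ to the three primitives, on a period parallelogram with the disc $|z|<r$ removed. The inner circle contributes a Laurent series in $r^2$ without constant term. It has a finite limit as $r\to0$, so this limit is $0$. The outer boundary contributes only for $y_+y_-$. Therefore
\[
0<\iint_{E_\tau}U^2=-2\im(\bar X_2X_3).
\]

On the curve $\kappa^2=\ell(B)$ define a complex function $\Phi$ by $\re(\Phi\omega)=\log|\mu_\omega|$. It vanishes at the roots and at two points over each unitary $B$. Its Jacobian has the sign of $\im(d\log\mu_3/d\log\mu_2)$, which we have just shown to be negative over unitary $B$. The implicit function theorem now gives lower semicontinuity.

By (L1) and \eqref{dmu}, $\Phi=c\sqrt B+O(1)$ at infinity with $c\ne0$. So $\Phi$ has degree $1$. If $\tau$ is generic with $a$ negative roots, then $(2n+1-a)-a-2N_n=1$.
\end{proof}

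\section{Non-existence for $A(\tau)\ge\pi-\frac{\pi}{2n}$}

We shall exhibit $n$ negative roots. The first step is to fix the arguments of the $s_j$.

The set $\{(\tau,b):\tau\in F,\ b\in T\}$ is contractible, so $\arg\hat s_j$ has a continuous branch on it. We claim that one branch vanishes wherever $A_j=0$. Take $j=1$, so that $\{A_1=0\}$ consists of the two vertical sides of $F$. As $\im\tau\to\infty$, $\wp$ tends to $\pi^2/\sin^2\pi z-\pi^2/3$ and $T$ tends to $[-\pi^2/3,2\pi^2/3]$. The positivity argument of Lemma \ref{nonzero} applies to the limit equation. Thus $\re\hat s_1>0$ for large $\im\tau$, and the branch that vanishes over one vertical side vanishes over the other.

With these branches, define
\begin{align*}
\arg(s_l/s_k)&=(2n+1)\arg(\omega_l/\omega_k)+\arg\hat s_l-\arg\hat s_k,\\
\theta_j&=2\arg(s_l/s_k)-(2n+1)\pi .
\end{align*}
Then
\begin{equation}\label{theta}
\theta_1+\theta_2+\theta_3=(2n+1)\pi,\qquad\theta_j=0\ \text{ over }S_j .
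\end{equation}
These quantities are related to the angles of the flat triangles attached to Lam\'e functions in \cite{EGMP}, and to complex shear coordinates \cite{FG}. We use no results from those papers.

Let $Z$ be the set of pairs $(\tau,B)$ with $\tau\in F$ and $B$ a root. We shall use the following \emph{maximum principle}. Let $v$ be continuous and bounded above on an open and closed subset of $Z$, and subharmonic along each holomorphic branch $B(\tau)$. If $v\le0$ over the sides of $F$, then $v\le0$. Indeed, $\max_Bv(\tau,B)$ is subharmonic away from finitely many points, and neither these points nor the three cusps affect the maximum principle for a function bounded above.

\begin{lemma}\label{range}
On $Z$ we have $0\le\theta_j<(2n+1)\pi$.
\end{lemma}

\begin{proof}
First let $\tau\in S_3$, and rescale so that $\omega_1=1$. For $b$ in the real segment $T$, the numbers $\ell,c_1,c_2,s_1$ are real and $s_2$ is imaginary. By \eqref{trig},
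\[
-s_3/s_2=c_1+c_2s_1/s_2,
\]
so $\theta_1\in\pi\mathbb Z$ if and only if $c_1c_2=0$. This never happens at a root.

Between two consecutive roots, \eqref{trig} shows that one of $|c_1|,|c_2|$ is larger than $1$ and the other is smaller than $1$. Each of $2c_1,2c_2$ is the discriminant of a Hill equation with a smooth real potential, hence is strictly monotone while its modulus is less than $2$ \cite[Ch.~2]{MW}. So $\lfloor\theta_1/\pi\rfloor$ changes by at most $1$ from one root to the next.

The value of $\lfloor\theta_1/\pi\rfloor$ at the middle root is constant along $S_3$. On the square torus this root is $B=0$, and mirror symmetry gives $\theta_1=\theta_2=(n+\frac12)\pi$ there. Hence $0<\theta_1<(2n+1)\pi$ at all $2n+1$ roots. By \eqref{theta} the same holds for $\theta_2$. This proves the lemma over the sides of $F$.

Next, the $\theta_j$ are bounded on $Z$. Near the cusp $i\infty$ each root is a convergent Puiseux series in $e^{\pi i\tau}$. By (L1) and Legendre's relation, $X_j=f_j\tau+\tilde f_j$ for two such series $f_j,\tilde f_j$. So $X_j$ is asymptotic to $ce^{\pi im\tau}$ or $c\tau e^{\pi im\tau}$, with $c\neq0$ and $m$ rational, and its argument is bounded. The other cusps follow by symmetry.

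The maximum principle now gives $0\le\theta_j\le(2n+1)(\pi-A_j)$. Since $A_j>0$ in the interior of $F$, the lemma follows.
\end{proof}

To reach the optimal constant we must replace $2n+1$ by $2n$ in the last inequality. We do so on
\[
Z_1=\{(\tau,B)\in Z:\ c_1=(-1)^{n+1}\}.
\]
By (L2), $Z_1$ contains $n$ roots over each $\tau$, counted with multiplicity.

\begin{lemma}\label{key}
Let $n\ge2$. At every point of $Z_1$ where $\theta_1\le\pi$, we have $\theta_1\le2n(\pi-A_1)$.
\end{lemma}

\begin{proof}
Write $s_3/s_2=e^\sigma$, where $\sigma=\xi+i\phi$ and $\phi=\frac12\theta_1-(n-\frac12)\pi$. Then
\[
\phi<\pi,\qquad\theta_1-2n\pi=2\phi-\pi,\qquad q=(-1)^{n+1}e^\sigma .
\]
Over $S_2\cup S_3$, one of $P_1/P_3$ and $P_1/P_2$ is imaginary. As $\sum P_j=0$,
\begin{equation}\label{bdry}
\re q=-1\quad\text{or}\quad\re(1/q)=-1\qquad\text{over }S_2\cup S_3 .
\end{equation}

If $n$ is even, \eqref{bdry} gives $\cos\phi>0$. So $\phi<\frac\pi2$ and $\theta_1<2n\pi$ over $S_2\cup S_3$, and the maximum principle finishes the proof.

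Let $n\ge3$ be odd. Let $R$ be the fourth root of $s_1^2/(4s_2s_3)$ with argument $(\theta_2-\theta_3)/8$. Since $\theta_2,\theta_3\ge0$ and $\theta_2+\theta_3=2\pi-2\phi$,
\begin{equation}\label{argR}
|\arg R|\le(\pi-\phi)/4 .
\end{equation}
As $c_1=1$, \eqref{trig} gives $R^2=\pm\cosh(\sigma/2)$, and the sign is locally constant on $Z_1$. On the part with the minus sign, $\frac\pi2<\phi<\pi$ is impossible, because $R^2$ and $\cosh(\sigma/2)$ would both have positive real part. So $\theta_1\le2n\pi$ there, and we conclude as before.

On the part with $R^2=\cosh(\sigma/2)$ we need a barrier. Put
\[
f=\frac{i\sinh(\sigma/4)}{\cosh(\sigma/4)+R},\qquad
\Psi=\begin{cases}
\im\tanh\dfrac\sigma2=\dfrac{\sin\phi}{\cosh\xi+\cos\phi},&0\le\phi<\pi,\\[2mm]
-4\re f,&-2\pi\le\phi\le0,\\
0,&\phi\le-2\pi.
\end{cases}
\]
For $|\phi|<\pi$, \eqref{argR} shows that $R$ is the principal square root of $\cosh(\sigma/2)$. In the range used, the denominator of $f$ could vanish only if $\sigma=0$ and $R=-1$, so it does not vanish. From $f+1/f=-2i\coth(\sigma/4)$ we get
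\begin{equation}\label{ref}
(1+|f|^{-2})\re f=\frac{-2\sin(\phi/2)}{\cosh(\xi/2)-\cos(\phi/2)} .
\end{equation}
In particular $\Psi$ is continuous.

\emph{$\Psi$ is superharmonic.} Near $\phi=-2\pi$ we have $\Psi=\min(0,-4\re f)$ by \eqref{ref}. Near $\phi=0$, $\Psi$ is a function of $\sigma$ alone. On $\phi=0$ we have $R\ge\cosh(\xi/4)$, and differentiation gives
\[
\partial_\phi\Psi|_{0^-}=\frac1{R(R+\cosh(\xi/4))}\ge\frac1{2\cosh(\xi/2)}\ge\frac1{1+\cosh\xi}=\partial_\phi\Psi|_{0^+}.
\]

\emph{$\Psi\ge2\phi-\pi$ over $S_2\cup S_3$.} There $\cos\phi=-e^{-|\xi|}$ by \eqref{bdry}. We check four ranges.
\begin{itemize}
\item If $\phi\ge0$, then $\phi>\frac\pi2$ and $\Psi=2\tan(\phi-\frac\pi2)\ge2\phi-\pi$.
\item If $-\pi<\phi<0$, then $\phi<-\frac\pi2$. The arguments of $R$ and $\cosh(\sigma/4)$ lie in $(-\frac\pi4,\frac\pi4)$, so
$|f|^2=|\cosh\frac\sigma4-R|/|\cosh\frac\sigma4+R|\le1$. Thus $\Psi\ge-4>2\phi-\pi$.
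\item If $-2\pi\le\phi\le-\pi$, then \eqref{ref} gives $\Psi\ge-8>-3\pi\ge2\phi-\pi$.
\item If $\phi\le-2\pi$, the claim is trivial.
\end{itemize}

The estimates $\Psi\ge-4$ and $\Psi\ge-8$ did not use \eqref{bdry}, so $\Psi\ge-8$ everywhere. Moreover $\theta_1\le\pi$ implies $\phi\le-(n-1)\pi\le-2\pi$, hence $\Psi=0$. This applies in particular over $S_1$. The maximum principle therefore gives $\theta_1-2n(\pi-A_1)-\Psi\le0$, which proves the lemma.
\end{proof}

\begin{lemma}\label{sharp}
For every large $y$ there is $x=\frac1{2n}+o(1)$ with $N_n(x+iy)\ge1$.
\end{lemma}

\begin{proof}
Let $\tau=x+iy\in F$ and $B=\pi^2(\frac13n(n+1)-\nu^2)$, with $\nu$ in a small disc about $n$. For $|\im z|\le y/2$, equation \eqref{lame} is
\[
\psi''=\Big(\frac{n(n+1)\pi^2}{\sin^2\pi z}-\pi^2\nu^2+O(e^{-\pi y})\Big)\psi .
\]
Variation of constants gives $c>0$ and a holomorphic function $a(\nu)$ such that
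\[
(\psi\psi')(z)=e^{-2\pi i\nu z}\big(a(\nu)+O(e^{-cy})\big)\qquad(\im z=y/2,\ |\re z|\le1).
\]
Along $z=it$ the limit equation is $\psi_{tt}=\pi^2(n(n+1)/\sinh^2\pi t+\nu^2)\psi$. For $\nu=n$ the modulus of $\psi$ is therefore increasing, so $a(n)\ne0$.

By \eqref{sform}, $s_2/s_3=-e^{\pi i\nu}(1+O(e^{-cy}))$. Hence there is a continuous function $\nu(\tau)=n+O(e^{-cy})$ for which $s_2=\pm s_3$. For this choice $s_1$ has a non-zero limit, by the positivity noted at the start of this section. So
\[
s_3/s_1=e^{-\pi in\tau}(a_*+o(1)),\qquad a_*\ne0 .
\]
Taking $x=0$ and $\nu=n$ shows that $a_*$ is imaginary. Thus $s_3/s_1$ is real and large for some $x=\frac1{2n}+o(1)$, and (U) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume that $A(\tau)=A_1$. The set $\Omega=\{\tau\in F:A_1>\pi-\frac\pi{2n}\}$ is connected and contains $S_1$, over which $\theta_1=0$. By Lemma \ref{key}, $\theta_1\ne\pi$ on the part of $Z_1$ over $\Omega$. Following the roots along a path to $S_1$, we find that $0\le\theta_1<\pi$ there.

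On $Z_1$ we have $\arg q\equiv\frac12\theta_1-\frac\pi2\pmod{2\pi}$. So all $n$ roots in $Z_1$ are negative. By Lemma \ref{count}, $N_n=0$ at the generic points of $\Omega$, and hence on the closure of $\Omega$.

For the tori of Lemma \ref{sharp}, $\lambda(\tau)\sim16e^{\pi i\tau}$. Thus $A_1\to0$, $A_3\to\frac\pi{2n}$ and $A(\tau)\to\pi-\frac\pi{2n}$.
\end{proof}

\begin{remark}\label{strip}
We have $\pi-A_2=\arg\frac\lambda{1-\lambda}$ and $(\log\frac\lambda{1-\lambda})'=\pi i\vartheta_3^4$, where $\vartheta_3=\sum_me^{\pi im^2\tau}$. Also $|\vartheta_3^4|<\frac32$ for $\im\tau\ge0.98$. Hence the hypothesis of Theorem \ref{thm1} holds when $n\ge2$, $|\tau|\ge1$ and $|\re\tau|\le\frac1{3n}$.
\end{remark}

\section{The number of solutions for arbitrary $\tau$}

By Lemma \ref{count} we have to find $\frac n2-O(1)$ negative roots, uniformly in $\tau$. For fixed $\tau$ and large $n$, the rescaled roots are known to accumulate on three arcs in $T$ \cite{STT}. We first describe these arcs, and then examine the roots at the scale of their spacing.

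Rescale so that $T$ has diameter $1$, and let $d$ be the length of its shortest side. Let $e_*$ be a vertex with the largest angle; it is an endpoint of a shortest side. Put
\[
h=n+\tfrac12,\qquad B=-h^2\beta+\tfrac14e_*,\qquad p(t)=\textstyle\prod_j(t-e_j),\qquad r_j=|\beta-e_j| .
\]
For $\beta\in T$ define
\begin{equation}\label{Pi}
\Pi_j(\beta)=\int_{e_j}^\beta\sqrt{\frac{\beta-t}{p(t)}}\,dt
=(\beta-e_j)\int_0^1\sqrt{\frac{1-x}x}\,\frac{dx}{\sqrt{(e_k-t)(e_l-t)}} .
\end{equation}
Here $t=e_j+x(\beta-e_j)$, and the last square root points along the bisector of the angle $e_kte_l$. Degenerate triangles are treated as limits.

The residue at infinity gives $\Pi_1+\Pi_2+\Pi_3=\pi$. So $\pi-\Pi_j$ is, up to sign, the integral of the same form over $[e_k,e_l]$. In particular,
\begin{equation}\label{short}
|\pi-\Pi_j(\beta)|\lesssim(d+r_k)^{1/2}\qquad\text{if }|e_k-e_l|=d .
\end{equation}
The derivatives $\Pi_j'$ are complete elliptic integrals. Legendre's reduction gives
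\begin{equation}\label{ell}
\Pi_3'=\frac{\mathbf K(\chi)}{\sqrt{(e_2-\beta)(e_1-e_3)}},\qquad
w:=-\frac{\Pi_1'}{\Pi_3'}\in F,\qquad\lambda(w)=\chi,
\end{equation}
where $\mathbf K(\chi)=\int_0^{\pi/2}(1-\chi\sin^2x)^{-1/2}dx$ and
\[
\chi=\frac{(\beta-e_3)(e_1-e_2)}{(\beta-e_2)(e_1-e_3)},\qquad
1-\chi=\frac{(\beta-e_1)(e_2-e_3)}{(\beta-e_2)(e_1-e_3)} .
\]
To identify the branch, note that $\chi$ maps the circumdisc of $T$ onto $\mathbb H$, and that $w=e^{\pi i/3}$ at the centre of an equilateral triangle. The angles of the triangle $(0,1,\chi)$ at $0$ and at $\chi$ are
\begin{equation}\label{pedal}
\angle\beta e_3e_1+\angle\beta e_2e_1\qquad\text{and}\qquad\angle\beta e_3e_2+\angle\beta e_1e_2 .
\end{equation}

Let $T$ be non-degenerate, and rotate it so that $[e_k,e_l]$ is vertical and to the right of $e_j$. Differentiating the first integral in \eqref{Pi} shows that $\re\Pi_j'>0$. The second integral shows that $\im\Pi_j$ has strictly opposite signs on the two sides issuing from $e_j$. So $\{\im\Pi_j=0\}$ is a graph over the horizontal axis, joining $e_j$ to an inner point of $[e_k,e_l]$, and $\Pi_j$ increases along it.

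Two of these arcs must cross at a point $\beta_*$, which then lies on the third. Let $\Gamma_j$ be the subarc from $e_j$ to $\beta_*$, and put $\pi_j=\Pi_j(\beta_*)$. Then
\begin{equation}\label{legs}
\pi_1+\pi_2+\pi_3=\pi,\qquad
\Pi_1(\beta)=\pi_1+\int_{\Pi_3(\beta)}^{\pi_3}w\,d\Pi_3\quad(\beta\in\Gamma_3).
\end{equation}
The following lemmas are stated for $\Gamma_3$. By relabelling they hold for every $\Gamma_j$.

\begin{lemma}\label{geom}
For each $\delta>0$ there is $\gamma>0$ with the following property. If $A(\tau)\le\pi-\delta$, then on $\Gamma_3\setminus\{e_3\}$ we have $\gamma\le\re w\le1-\gamma$ and
\begin{equation}\label{H}
\gamma\le|1-\chi|\le1/\gamma .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to bound both angles \eqref{pedal} from below. Then $\chi$ is bounded and $\arg\chi$ stays away from $0$ and $\pi$, which gives the claim. We prove the corresponding bounds on all three arcs, so we may assume $|e_1-e_2|=d$.

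Along the path in \eqref{Pi}, the arguments of $e_k-t$ and $e_l-t$ are monotone and vary by at most $A_k$ and $A_l$. So the argument of the integrand varies by at most $\frac\pi2$, and $|\Pi_j|$ is comparable to the integral of its modulus. Hence, for $j=1,2$,
\[
|\Pi_j|\gtrsim\sqrt{r_j}\,\log(r_j/d)\qquad\text{if }r_j\ge2d .
\]
On $\Gamma_j$ we have $\Pi_j\le\pi_j\le\pi-\pi_3$. Comparing with \eqref{short}, we see first that $\beta_*$, and then that $\Gamma_1\cup\Gamma_2$, lies within $O(d)$ of $e_1$.

For the rest of this proof normalize $e_1=0$, $e_2=1$. The angles $A_1,A_2$ lie in $[\frac\delta2,\pi-\delta]$. Our triangles thus form a compact family once we add the half-strips obtained as $e_3\to\infty$. For $j=1,2$ and bounded $\beta$, the function $|e_3|^{1/2}\Pi_j/r_j$ is continuous on this family, by dominated convergence, in polar coordinates about $e_j$ (including $r_j=0$). Its imaginary part is non-zero on the two sides issuing from $e_j$. By compactness, $\beta-e_j$ makes an angle at least $c(\delta)>0$ with both of these sides when $\beta\in\Gamma_j$. This is the required bound on $\Gamma_1$ and $\Gamma_2$.

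It also follows that $\im\beta_*$ is bounded below. By the graph property, so is $\im\beta$ on $\Gamma_3$. As $A_1,A_2\le\pi-\delta$, the angles $\angle\beta e_2e_1$ and $\angle\beta e_1e_2$ are bounded below on $\Gamma_3$.
\end{proof}

Suppose now that $\beta_0\in T$ is not a vertex and satisfies \eqref{H}. Here $T$ may be degenerate, and implied constants may depend on $\gamma$. Evaluating the $r_j$ at $\beta_0$, put
\[
\varrho=\min(r_1,r_2),\qquad r=\min(\varrho,r_3),\qquad H=h\sqrt\varrho,\qquad L=hr/\sqrt\varrho\le H .
\]
Condition \eqref{H} says that $r_1/|e_1-e_3|\asymp r_2/|e_2-e_3|$. This leaves two cases.
\begin{itemize}
\item[(a)] $|e_1-e_2|=d$ and $r_1\asymp r_2\gtrsim d$.
\item[(b)] Up to exchanging $1$ and $2$: $|e_1-e_3|=d$, $r_1\asymp d$, $r_2\asymp1$ and $r_3\lesssim d$.
\end{itemize}
In both cases $|\chi|\asymp(L/H)(d/\varrho)$, and \eqref{ell} gives
\begin{equation}\label{size}
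|\Pi_3'|\asymp\varrho^{-1/2},\qquad|w|\asymp\im w\asymp\log(2+1/|\chi|).
\end{equation}

Let $\Delta$ be the disc $|\beta-\beta_0|<cr$, with $c=c(\gamma)$ small, and continue the $\Pi_j$ analytically to it. On $\Delta$, the functions $\log\chi$, $\log(1-\chi)$, $\log\Pi_3'$ and $w$ vary by $O(c)$. So
\[
u=h\Pi_3(\beta)
\]
is a coordinate on $\Delta$. Its range contains a disc of radius $\asymp L$ about $u(\beta_0)$, and $|dw/du|\lesssim1/L$.

\begin{lemma}\label{wkb}
If $L$ is large, then on $\Delta$
\[
\frac{s_2}{s_1}=\pm i\exp\big(iu+O(H^{-1})\big),\qquad
\frac{s_3}{s_2}=\pm i\exp\big(ih\Pi_1+O(L^{-1})\big).
\]
\end{lemma}

\begin{proof}
Equation \eqref{lame} is $y''=\big(h^2(\wp-\beta)-\frac14(\wp-e_*)\big)y$. On the lift of the ray $\mathcal R_j$ put $\xi=\int\sqrt{\wp-\beta}\,dz$, normalized by $\xi=\log z+o(1)$ at $0$. In the notation of Lemma \ref{nonzero}, with $b=\beta$, we have $d\xi/dx=-\sqrt{x+a}/(2S)$. The argument of $\sqrt{x+a}/S$ has modulus at most $\frac\pi4+O(c)$, so $\re\xi$ is monotone along the path.

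Olver's error bound \cite[Ch.~6, Theorem 11.1]{O} applies on such a path. It states that the recessive solution is $\psi=(\wp-\beta)^{-1/4}e^{h\xi}(1+\epsilon)$, with $|\epsilon|$ and $|h^{-1}d\epsilon/d\xi|$ at most $e^{V_j}-1$. Here $V_j$ is the variation of the error-control function, which in our case is
\[
V_j=\frac1{8h}\int_{\mathcal R_j}\Big|\frac{5p}{(t-\beta)^2}-\frac{2p'}{t-\beta}+t-e_*\Big|\,\frac{|dt|}{|(t-\beta)p|^{1/2}} .
\]

For $x\ge1$ the expression between the bars is bounded, because its leading terms cancel. For $x\le1$, let $d_j$ be the length of the shorter side at $e_j$. Then
\[
|t-\beta|\asymp x+r_j,\qquad|p|\asymp x(x+d_j),\qquad|p'|+|t-e_*|\lesssim x+d_j .
\]
It follows that
\[
hV_j\lesssim1+\int_0^1\frac{(x+d_j)^{1/2}\,dx}{x^{1/2}(x+r_j)^{3/2}}\lesssim\frac{\sqrt{r_j+d_j}}{r_j}.
\]
In both cases (a) and (b) this gives $V_1+V_2\lesssim1/H$ and $V_3\lesssim1/L$.

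Since $\wp'(\omega_j/2)=0$, we get $(\psi\psi')(\omega_j/2)=he^{2h\xi_j}(1+O(V_j))$, where $\xi_j=\xi(\omega_j/2)$. Modulo $2\pi i$, the difference $2(\xi_l-\xi_k)$ is the integral of $\sqrt{(t-\beta)/p}\,dt\sim dt/t$, taken clockwise from $e_l$ to $e_k$ outside $T$. This integral equals $-i(\pi-\Pi_j)$. Now use \eqref{sform} and $e^{-\pi ih}=\pm i$.
\end{proof}

Put $u_m=(m+\frac12)\pi$. A point $\beta_m\in T$ with $h\Pi_3(\beta_m)=u_m$ will be called a \emph{site}.

\begin{lemma}\label{pair}
Given $\gamma,\eta\in(0,\frac12)$, there is $M$ with the following property. Let $\beta_m$ be a site at which \eqref{H} holds and
\begin{equation}\label{good}
L\ge M,\qquad h\im\Pi_1\ge M|w| .
\end{equation}
Then the disc $|u-u_m|<1$ contains two distinct roots $B_m^\pm$, and $|s_3|<\min(|s_1|,|s_2|)$ at both. The values $q_m^\pm$ of $q$ at these roots satisfy
\begin{align}
|q_m^+/q_m^-+1|&\le\exp\big(-\tfrac h4\im\Pi_1(\beta_m)\big)\le\eta,\label{opp}\\
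-(q_m^+)^2&=\exp\big(2ih\Pi_1(\beta_m)+\epsilon_m\big),\qquad|\epsilon_m|\le\eta .\label{phase}
\end{align}
\end{lemma}

\begin{proof}
Let $E=\exp(-\frac h2\im\Pi_1(\beta_m))$. For large $M$, Lemma \ref{wkb} shows that on $|u-u_m|\le2$
\[
|s_3/s_2|\le E,\qquad s_1/s_2=\sigma_0\exp\big(-i(u-u_m)+O(H^{-1})\big),
\]
where $\sigma_0=\pm1$. By Rouch\'e's theorem, each of the equations $s_1=\sigma_0s_2\pm s_3$ has a unique, simple solution $u^\pm$ in $|u-u_m|<1$. These solutions are distinct, and
\[
|u^+-u^-|\lesssim E,\qquad|u^\pm-u_m|\lesssim H^{-1}+E .
\]
They are roots by (R), and \eqref{trig} gives $c_1=\pm\sigma_0$ at them. Since $|d\log(s_3/s_2)/du|\lesssim|w|$, we obtain \eqref{opp}.

For \eqref{phase} it remains to show that $|w||u^+-u_m|$ is small. Put $\varkappa=d/\varrho$. If $\varkappa\ge H^{-4}$, then $|w|\lesssim\log H$ by \eqref{size}, and we are done.

If $\varkappa<H^{-4}$, we are in case (a) and $|w|\lesssim\log(1/\varkappa)$. On the segment from $\omega_1/2$ to $\omega_1/2+\omega_3$, which has length $\asymp1$, we have $\wp=e_*+O(d)$. So the coefficient in \eqref{lame} differs there from the constant $h^2(e_*-\beta)$ by $O(H^2\varkappa)=O(\varkappa^{1/2})$. Integrating over $[e_1,e_2]$ gives $\pi-\Pi_3=\pm\omega_3\sqrt{\beta-e_*}\,(1+O(\varkappa))$. By Gronwall's inequality,
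\[
c_3=\cos(h\pi-u)+O(\varkappa^{1/2})\qquad\text{for }|u-u_m|<1 .
\]
Now $h\pi-u_m\in\pi\mathbb Z$, and $c_3=\pm1$ at a root. Hence $|u^+-u_m|\lesssim\varkappa^{1/4}$, which suffices.
\end{proof}

Different sites give different roots. The arc is recognized from the smallest $|s_j|$. If the unit $u$-discs of two sites on one arc met, both would lie in a single disc $\Delta$, on which $u$ is injective.

Call a site as in Lemma \ref{pair} \emph{resonant} if neither of its two roots is negative. By \eqref{opp}, at a resonant site
\begin{equation}\label{res}
\arg\big(-(q_m^+)^2\big)\in\pi+2\pi\mathbb Z+O\big(e^{-\frac h4\im\Pi_1(\beta_m)}\big).
\end{equation}

Lemma \ref{geom} does not cover nearly rectangular tori. For these we use Theorem \ref{thm1}.

\begin{lemma}\label{flat}
There are absolute constants $\delta>0$ and $n_0$ such that $N_n(\tau)\le n/2$ whenever $n\ge n_0$, $A(\tau)\ge\pi-\delta$ and $\tau$ is generic.
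\end{lemma}

\begin{proof}
Let $A_1=\pi-\alpha$. By Theorem \ref{thm1} we may assume $\frac\pi{2n}\le\alpha\le\delta$. Put
\[
a=\frac{|e_2-e_1|}{|e_3-e_1|},\qquad\pi_3^0=2\arctan a^{-1/2},\qquad\pi_2^0=2\arctan a^{1/2}=\pi-\pi_3^0 .
\]
We claim that, for all but $O(\delta n+1)$ of the integers $m$ with
\begin{equation}\label{window}
\tfrac1{10}\le u_m/h\le\pi_3^0-\tfrac1{10},
\end{equation}
there is a non-resonant site $\beta_m$. The mirror image of this claim concerns $\Pi_2$ and $\pi_2^0$. Together they give at least $(1-\frac2{5\pi}-O(\delta))n-O(1)$ negative roots, and Lemma \ref{count} finishes the proof.

If \eqref{window} is not vacuous, then $a$ is bounded. Consider the triangles similar to
\[
e_1=0,\qquad e_2=-ae^{\zeta},\qquad e_3=1,
\]
where $\zeta$ lies in the half-disc $D=\{|\zeta|\le\zeta_0,\ \im\zeta\ge0\}$ and $\zeta_0$ is a small absolute constant. Our torus corresponds to $\zeta=i\alpha$, and we take $\delta<\zeta_0/2$.

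For $\zeta=0$, $\Pi_3$ increases from $0$ to $\pi_3^0$ as $\beta$ goes from $1$ to $0$. The sites satisfying \eqref{window} lie in a fixed compact part of $(0,1)$. There $\Pi_3$ is holomorphic in $(\beta,e_2)$, including at $e_2=0$, and $\Pi_3'\ne0$. So these sites continue holomorphically to $\beta_m(\zeta)$ on $D$, uniformly in $a$ and $m$. By local uniqueness, $\beta_m(\zeta)$ is the point of the arc $\{\im\Pi_3=0\}\subset T$ at which $h\Pi_3=u_m$.

At these points \eqref{H} holds with an absolute $\gamma$, and $L\asymp h$. Moreover
\[
\Pi_1=i\int_0^\beta\sqrt{\frac{\beta-t}{t(t-e_2)(1-t)}}\,dt
\]
shows that $\im\Pi_1\asymp\log(2+1/a)\asymp|w|$. Thus, for any fixed $\eta$ and large $n$, Lemma \ref{pair} applies throughout $D$. The root $B_m^+$ depends holomorphically on $\zeta$, being a simple solution of its equation.

Let $v_m=\im(2ih\Pi_1(\beta_m)+\epsilon_m)$, a branch of $\arg(-(q_m^+)^2)$. It is harmonic in $D$. For real $\zeta$ both $q_m^+$ and $\Pi_1(\beta_m)$ are imaginary, so $\im\epsilon_m=0$. By the reflection principle, $\im\epsilon_m=O(\eta\alpha)$ at $\zeta=i\alpha$. At that point, therefore,
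\[
v_m-v_{m+1}=2\int_{u_m}^{u_{m+1}}\re w\,du+O(\eta\alpha).
\]
Here $\chi$ is close to the interval $(0,1)$ and away from $1$, so $\re w\asymp\arg\chi$. By \eqref{pedal},
\[
\alpha\lesssim\angle\beta e_2e_1\le\arg\chi\le A_2+A_3=\alpha .
\]
Fixing $\eta$ small, we obtain $v_m-v_{m+1}\asymp\alpha$.

So $v_m$ is monotone in $m$, with steps $\gtrsim1/n$ and total variation $O(\delta n)$. By \eqref{res}, at a resonant site $v_m$ is within $O(e^{-cn})$ of an odd multiple of $\pi$. For large $n$ each odd multiple accounts for at most one resonant site. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemmas \ref{count} and \ref{flat}, for the upper bound we may assume that $n$ is large, $\tau$ is generic and $A(\tau)\le\pi-\delta$. Take $\gamma$ from Lemma \ref{geom}, then $\eta$ much smaller than $\gamma$, and then $M$ from Lemma \ref{pair}.

On $\Gamma_3$ we have
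\begin{equation}\label{Lbig}
L\gtrsim\min(u,\ h\pi_3-u).
\end{equation}
Indeed, if $r_3\le\varrho/2$, then \eqref{Pi} gives $\Pi_3\lesssim r_3/\sqrt{r_1r_2}\asymp r_3/\sqrt\varrho$. Otherwise $L\asymp H$, and $\pi_3-\Pi_3\lesssim\sqrt\varrho$ by \eqref{short}. For the last inequality use $\pi_3-\Pi_3\le\pi-\Pi_3$ in case (a). In case (b) use $\pi_3\le\pi-\pi_2$, and apply \eqref{short} at $\beta_*$.

Consider the sites on $\Gamma_3$ with $C_1\le u_m\le h\pi_3-C_1$, where $C_1$ is a large constant. By \eqref{Lbig}, $L\gtrsim C_1$ there. By \eqref{size} and $|dw/du|\lesssim1/L$, we have $\im w\asymp|w(\beta_m)|$ on a $u$-interval of length $\gtrsim C_1$ following $u_m$. Since $\im w>0$, \eqref{legs} gives $h\im\Pi_1(\beta_m)\gtrsim C_1|w(\beta_m)|$. So \eqref{good} holds for large $C_1$.

For two consecutive such sites, \eqref{legs} and Lemma \ref{geom} give
\[
2h\re\big(\Pi_1(\beta_m)-\Pi_1(\beta_{m+1})\big)=2\int_{u_m}^{u_{m+1}}\re w\,du\in[2\pi\gamma,\,2\pi(1-\gamma)] .
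\]
By \eqref{phase} and \eqref{res}, they cannot both be resonant. Hence $\Gamma_3$ supplies at least $h\pi_3/(2\pi)-O(1)$ negative roots. The three arcs together supply $\frac n2-O(1)$, and Lemma \ref{count} gives $N_n(\tau)\le\frac n2+C$.

Finally let $\tau=e^{\pi i/3}$. Rotate the lattice so that $\omega_3$ is real and $\omega_1=\bar\omega_2$, and take $e_*=e_3$. Then $\Gamma_3$ is the real segment from $e_3$ to $0$, we have $\pi_3=\frac\pi3$, and $\re w=\frac12$ on $\Gamma_3$. By symmetry, $s_1/s_3$ and $s_2/s_3$ are complex conjugates there.

On the part $C_1\le u\le h\pi/3-C_1$, Lemma \ref{wkb} shows that $|s_3/s_2|<1$ and that $\arg(s_3/s_2)$ changes by $h\pi/6+O(1)$. So $s_3/s_2$ is real at $\frac n6-O(1)$ points or more, and each of them is unitary by (U). The three arcs give different values of $B$, so $N_n(e^{\pi i/3})\ge\frac n2-C$.
\end{proof}

\end{document}
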